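\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\dn}{\partial_{\bf n}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\bu}{\boldsymbol u}
\newcommand{\bw}{\boldsymbol w}
\newcommand{\bz}{\boldsymbol z}
\newcommand{\br}{\boldsymbol r}
\newcommand{\bg}{\boldsymbol g}
\newcommand{\bff}{\boldsymbol f}
\newcommand{\bet}{\boldsymbol\eta}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\bsi}{\boldsymbol\sigma}
\newcommand{\brho}{\boldsymbol\rho}

\title{A short existence proof for singular Cahn--Hilliard equations\\
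with nonlinear viscosity and dynamic boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Scarpa's theorem on global strong solutions to the
Cahn--Hilliard system with nonlinear viscosities and singular potentials in the
bulk and on the boundary. The solution is obtained as the limit of a sequence of
convex minimization problems in which none of the four monotone graphs is
regularized. No fixed point argument and no existence theorem for evolution
equations is used. One more estimate on the same scheme yields more regular
solutions, for which we also give a brief uniqueness proof.
\end{abstract}

\section{Introduction}

Phase separation in a binary mixture with internal friction is described by the system
\begin{equation}\label{bulk}
 \partial_tu-\Delta\mu=0,\qquad
 \mu\in\alpha(\partial_tu)-\Delta u+\beta(u)+\pi(u)-g
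 \qquad\text{in }Q:=(0,T)\times\Omega
\end{equation}
for the order parameter $u$ and the chemical potential $\mu$; see \cite{CH,NC,Gu}.
The maximal monotone graph $\alpha$ is the viscosity. The maximal monotone graph
$\beta$ and the Lipschitz function $\pi$ come from the convex and the smooth part
of a double-well potential. If no mass crosses $\Gamma:=\partial\Omega$ and the
wall has an energy and a viscosity of its own, the boundary conditions on
$\Sigma:=(0,T)\times\Gamma$ are
\begin{equation}\label{wall}
 \dn\mu=0,\qquad v=u_{|\Gamma},\qquad
 \alpha_\Gamma(\partial_tv)+\dn u-\eps\Delta_\Gamma v+\beta_\Gamma(v)+\pi_\Gamma(v)\ni g_\Gamma .
\end{equation}

For linear viscosities, problems of this kind with singular potentials were solved
in \cite{GMS,CGS}, and in \cite{CC} in the Allen--Cahn case. Nonlinear viscosities
with classical boundary conditions were treated in \cite{MS,BCST}. The two features
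were combined by Scarpa \cite{Sc}. His principal existence theorem
\cite[Thm.~2.1]{Sc} gives a global strong solution for data of finite energy, when
the viscosities are coercive and grow linearly and $\beta_\Gamma$ dominates $\beta$.

To our knowledge, the proof in \cite{Sc} is the only one available. It replaces the
four graphs by Yosida approximations, adds linear terms to the three equations,
truncates $\pi$ and $\pi_\Gamma$, and smooths the sources. The resulting system is
solved by the abstract theorem of Colli and Visintin \cite{CV} together with
Schauder's theorem. All the modifications are then carried through the estimates
and removed in the limit.

Our purpose is to prove the same theorem without this construction. We discretize
time and change nothing else. Three observations keep the argument short.
\begin{itemize}
\item A time step is a convex minimization on the hyperplane of prescribed mass.
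Mass is conserved exactly, and the mean of $\mu$ is the Lagrange multiplier.
\item This multiplier exists, and is bounded, because two constant states have
finite energy. No estimate on $\beta(u)$ or $\beta_\Gamma(v)$ is needed for this.
\item The evolution involves the Laplacians and the potentials only through their
sum, which is the subdifferential of the energy. Splitting this sum into its terms
is a stationary question. It is settled in Lemma~\ref{lem:stat}, the only place
where a Yosida approximation occurs.
\end{itemize}

The individual tools are not new. Implicit time discretization, and the
identification of the viscous term through the chain rule, are classical for doubly
nonlinear equations \cite{CV,Co,MRS}; that identification is also used in \cite{Sc}.
Time-discrete schemes for related Cahn--Hilliard systems appear in \cite{BCST2,CFW}.
The subdifferential treatment of the Cahn--Hilliard equation goes back to \cite{KNP}.
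Our comparison with constants is the usual bound for a multiplier under Slater's
condition, and it takes the place of the pointwise inequality in
\cite[Prop.~A.1]{MZ}. The test functions in Lemma~\ref{lem:stat} are those of
\cite{CC,CGS,Sc}, and a description of the subdifferential for single-valued
singular potentials is given in \cite[Prop.~4.2]{GKS}. What we contribute is an
arrangement of these ideas in which the regularized evolution problem disappears.

Section~\ref{sec:main} contains the assumptions and the statements.
Sections~\ref{sec:approx} and~\ref{sec:first} are the complete proof of the main
theorem. Sections~\ref{sec:second} and~\ref{sec:uniq} are complements on more
regular solutions and their uniqueness. We do not revisit the results of \cite{Sc}
on weak solutions for superlinear viscosities or on the limit $\eps\searrow0$.

\section{Setting, assumptions and main results}\label{sec:main}

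Fix $T,\eps>0$ and a bounded, connected, smooth domain $\Omega\subset\R^N$,
$N\in\{2,3\}$. We write $H,V,W$ for $L^2(\Omega),H^1(\Omega),H^2(\Omega)$, and
$H_\Gamma,V_\Gamma,W_\Gamma$ for the same spaces on $\Gamma$. Set
\begin{gather*}
 \cH:=H\times H_\Gamma,\qquad
 \cV:=\{(z,z_\Gamma)\in V\times V_\Gamma:\ z_\Gamma=z_{|\Gamma}\},\\
 \cW:=\cV\cap(W\times W_\Gamma),\qquad W_{\bf n}:=\{z\in W:\ \dn z=0\}.
\end{gather*}
Bold letters denote pairs: $\bu=(u,v)$, and otherwise $\bz=(z,z_\Gamma)$. The scalar
product and the norm of $\cH$ carry no subscript, and $z_\Omega$ is the mean of $z$
over $\Omega$. Let
\[
 a(\bu,\bz):=\int_\Omega\nabla u\cdot\nabla z+\eps\int_\Gamma\nabla_\Gamma v\cdot\nabla_\Gamma z_\Gamma,
 \qquad A\bu:=(-\Delta u,\ \dn u-\eps\Delta_\Gamma v),
\]
so that $(A\bu,\bz)=a(\bu,\bz)$ for $\bu\in\cW$ and $\bz\in\cV$. The Poincar\'e and
trace inequalities give
\begin{equation}\label{poinc}
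 \|\bz\|_\cV^2\le C\big(a(\bz,\bz)+|z_\Omega|^2\big)\qquad\forall\,\bz\in\cV .
\end{equation}
The bounded operator $\cN:H\to W_{\bf n}$ is defined by $-\Delta\cN w=w-w_\Omega$ and
$(\cN w)_\Omega=0$. It is the gradient in $H$ of the convex function
$w\mapsto\frac12\|\nabla\cN w\|_H^2$. Constants $C$ may depend on the data, including
$\eps$, but never on the parameters $\tau,k,\lambda$ introduced below.

We use the following textbook facts, in which $X$ is a Hilbert space and $\phi$ is
proper, convex and lower semicontinuous (l.s.c.) on $X$.
\begin{itemize}
\item[(F1)] The operator $\partial\phi$ is maximal monotone, and so is its pointwise
extension to $X$-valued $L^2$ functions on a finite measure space. If $M$ is maximal
monotone, $y_n\in Mx_n$, $x_n\wto x$, $y_n\wto y$ and $\limsup(y_n,x_n)\le(y,x)$, then
$y\in Mx$. The last inequality is automatic if $x_n\to x$ strongly
\cite[Ex.~2.3.3, Ex.~2.3.4, Prop.~2.5]{Br}.
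\item[(F2)] If $x\in H^1(0,T;X)$, $y\in L^2(0,T;X)$ and $y\in\partial\phi(x)$ a.e., then
$\phi(x(T))-\phi(x(0))=\int_0^T(y,x')_X$ \cite[Lemme~3.3]{Br}.
\item[(F3)] If $\psi:X\to\R$ is convex and continuous, then
$\partial(\psi+\phi)=\partial\psi+\partial\phi$ \cite[Ch.~I, Prop.~5.6]{ET}.
\item[(F4)] If $\bu\in\cV$ and $\Delta u\in H$, then $\dn u\in H_\Gamma$ and
$\|\dn u\|_{H_\Gamma}\le C(\|\bu\|_\cV+\|\Delta u\|_H)$ \cite[Thm.~4.24]{Mc}. If moreover
$\Delta_\Gamma v\in H_\Gamma$, then $H^2$ regularity on $\Gamma$ and for the Dirichlet
problem \cite[Ch.~5]{Ta} gives $\bu\in\cW$ and
$\|\bu\|_\cW\le C(\|\bu\|_\cV+\|\Delta u\|_H+\|\Delta_\Gamma v\|_{H_\Gamma})$.
\end{itemize}

Our standing assumptions are those of \cite{Sc}. The graphs
$\alpha,\alpha_\Gamma,\beta,\beta_\Gamma$ are the subdifferentials of convex l.s.c.\
functions $\widehat\alpha,\widehat\alpha_\Gamma,\widehat\beta,\widehat\beta_\Gamma:\R\to[0,+\infty]$
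that vanish at $0$. A superscript $0$ denotes the minimal section of a graph. The
functions $\pi,\pi_\Gamma$ are Lipschitz continuous and vanish at $0$. Finally, for
some $b_1,b_2>0$ and some $c$, which we may take $\ge1$,
\begin{gather}
 rs\ge b_1s^2-b_2\quad\text{whenever }r\in\alpha_\Gamma(s),\label{coercG}\\
 D(\beta_\Gamma)\subseteq D(\beta),\qquad
 |\beta^0(s)|\le c\,(1+|\beta_\Gamma^0(s)|)\quad\forall\,s\in D(\beta_\Gamma).\label{dom}
\end{gather}
We put $\bu_0:=(u_0,u_{0|\Gamma})$ and $\bg:=(g,g_\Gamma)$. A \emph{solution} of
\eqref{bulk}--\eqref{wall} with initial datum $u_0$ is a septuple
$(u,v,\mu,\eta,\xi,\eta_\Gamma,\xi_\Gamma)$ such that
\begin{gather}
 \bu\in H^1(0,T;\cH)\cap L^\infty(0,T;\cV)\cap L^2(0,T;\cW),\qquad \bu(0)=\bu_0,\label{reg1}\\
 \mu\in L^2(0,T;W_{\bf n}),\qquad \bet,\bxi\in L^2(0,T;\cH),\label{reg2}\\
 \eta\in\alpha(\partial_tu),\ \ \xi\in\beta(u)\ \text{ a.e.\ in }Q,\qquad
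 \eta_\Gamma\in\alpha_\Gamma(\partial_tv),\ \ \xi_\Gamma\in\beta_\Gamma(v)\ \text{ a.e.\ on }\Sigma,\label{incl}\\
 \partial_tu=\Delta\mu,\qquad \mu=\eta-\Delta u+\xi+\pi(u)-g\qquad\text{a.e.\ in }Q,\label{eqQ}\\
 \eta_\Gamma+\dn u-\eps\Delta_\Gamma v+\xi_\Gamma+\pi_\Gamma(v)=g_\Gamma\qquad\text{a.e.\ on }\Sigma.\label{eqS}
\end{gather}

The main result is \cite[Thm.~2.1]{Sc}, with the same hypotheses and the same conclusion.

\begin{thm}\label{thm1}
Let $\bg\in L^2(0,T;\cH)$, $\bu_0\in\cV$, $\widehat\beta(u_0)\in L^1(\Omega)$ and
$\widehat\beta_\Gamma(u_{0|\Gamma})\in L^1(\Gamma)$. Assume that, for some $L,a_1,a_2>0$,
\begin{gather}
 m:=(u_0)_\Omega\in\operatorname{Int}D(\beta_\Gamma),\label{mean}\\
 D(\alpha)=D(\alpha_\Gamma)=\R,\qquad
 |\alpha^0(s)|,\ |\alpha_\Gamma^0(s)|\le L(1+|s|)\quad\forall\,s\in\R,\label{growth}\\
 rs\ge a_1s^2-a_2\quad\text{whenever }r\in\alpha(s).\label{coerc}
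\end{gather}
Then a solution in the sense of \eqref{reg1}--\eqref{eqS} exists.
\end{thm}

For better data the solution is more regular, and \eqref{coerc} can be traded for a
condition at $t=0$.

\begin{thm}\label{thm2}
Assume \eqref{mean} and \eqref{growth}, and let
$\bg\in L^\infty(0,T;\cH)\cap H^1(0,T;V^*\times V_\Gamma^*)$. Let $\bu_0\in\cW$, and let
$\boldsymbol y=(y,y_\Gamma)\in\cH$ satisfy $y\in\beta(u_0)$ and
$y_\Gamma\in\beta_\Gamma(u_{0|\Gamma})$ a.e. Suppose that either \eqref{coerc} holds or
\begin{equation}\label{compat}
 -\Delta u_0+y-g(0)\in V .
\end{equation}
Then there is a solution with
\begin{equation}\label{reg3}
\begin{gathered}
 \bu\in W^{1,\infty}(0,T;V^*\times H_\Gamma)\cap H^1(0,T;\cV)\cap L^\infty(0,T;\cW),\\
 \mu\in L^\infty(0,T;V)\cap L^2(0,T;H^3(\Omega)),\qquad \bet,\bxi\in L^\infty(0,T;\cH).
\end{gathered}
\end{equation}
Under \eqref{coerc}, also $u\in W^{1,\infty}(0,T;H)$ and $\mu\in L^\infty(0,T;W_{\bf n})$.
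\end{thm}

\begin{rmk}
This is \cite[Thm.~2.3]{Sc} with two corrections; here and below we refer to the
arXiv version. First, only $\bg\in L^2(0,T;\cH)$ and $\bg(0)\in\cH$ are assumed there
in place of $\bg\in L^\infty(0,T;\cH)$. The latter cannot be dispensed with, since it
follows from \eqref{eqQ}, \eqref{eqS} and \eqref{reg3}. Second, \eqref{compat} replaces
a uniform bound in $V$ on a regularization of the same expression, where the term
containing $g(0)$ should have a minus sign. With that sign, the bound implies
\eqref{compat} for $y=\beta^0(u_0)$.
\end{rmk}

Our last statement concerns uniqueness in the class \eqref{reg3}.

\begin{thm}\label{thm3}
Let $\beta,\beta_\Gamma$ be single-valued with
$\beta+\pi,\ \beta_\Gamma+\pi_\Gamma\in C^{1,1}_{\rm loc}(\R)$, and let $\alpha_\Gamma$ be
strongly monotone. Then two solutions that have the same data and satisfy \eqref{reg3}
have the same $u,v,\xi,\xi_\Gamma,\eta_\Gamma,\nabla\mu$ and $\mu-\eta$. They coincide
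if $\alpha$ is single-valued.
\end{thm}

\begin{rmk}
The first part of \cite[Thm.~2.10]{Sc} asserts uniqueness of the whole septuple, but
some restriction on $\alpha$ is needed for that. If $\alpha=I+\operatorname{sign}$,
$\alpha_\Gamma=I$, and the potentials and data vanish, then $u=0$ and $\mu=\eta=r$ give
a solution for every constant $r\in[-1,1]$.
\end{rmk}

\section{The approximated problem}\label{sec:approx}

For $\bz\in\cV$ and $\bw\in\cH$, define the energy and the viscous potential by
\[
 \Phi(\bz):=\frac12a(\bz,\bz)+\int_\Omega\widehat\beta(z)+\int_\Gamma\widehat\beta_\Gamma(z_\Gamma),
 \qquad
 \Psi(\bw):=\int_\Omega\widehat\alpha(w)+\int_\Gamma\widehat\alpha_\Gamma(w_\Gamma),
\]
and let $\Phi:=+\infty$ on $\cH\setminus\cV$. Both functionals are nonnegative, convex
and l.s.c.\ on $\cH$, and $\Phi(\bu_0)<\infty$. Subdifferentials are taken in $\cH$.

The relation $\bet\in\partial\Psi(\bw)$ means that $\eta\in\alpha(w)$ and
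$\eta_\Gamma\in\alpha_\Gamma(w_\Gamma)$ a.e.\ \cite[Prop.~2.16]{Br}. Every element of
$\alpha(s)$ lies between $\alpha^0(s-1)$ and $\alpha^0(s+1)$, and likewise for
$\alpha_\Gamma$. Hence \eqref{growth} shows that $\Psi$ is continuous and that
\begin{equation}\label{Psi}
 \Psi(\bw)\le C(1+\|\bw\|^2),\qquad
 \|\bet\|\le C(1+\|\bw\|)\quad\forall\,\bet\in\partial\Psi(\bw).
\end{equation}
By \eqref{mean} and \eqref{dom}, there is $\delta>0$ such that the constant pairs
$\br=(r,r)$ satisfy
\begin{equation}\label{const}
 \Phi(\br)\le C\qquad\text{for }|r-m|\le\delta .
\end{equation}

Let $n\in\mathbb N$, $\tau:=T/n$ and $I_k:=((k-1)\tau,k\tau]$, and let $\bg^k$ be the
average of $\bg$ over $I_k$. Put $\Pi(\bu):=(\pi(u),\pi_\Gamma(v))$ and $\bu^0:=\bu_0$.
Given $\bu^{k-1}$ and $\bu^k$, we write
\[
 \bff^k:=\bg^k-\Pi(\bu^{k-1}),\qquad \bw^k:=\frac{\bu^k-\bu^{k-1}}\tau .
\]

\begin{lem}\label{lem:step}
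For $k=1,\dots,n$ there exist $\bu^k\in\cV$ with $(u^k)_\Omega=m$, $\kappa^k\in\R$,
$\bet^k\in\partial\Psi(\bw^k)$ and $\bsi^k\in\partial\Phi(\bu^k)$ such that
$\mu^k:=\kappa^k-\cN w^k\in W_{\bf n}$ satisfies
\begin{equation}\label{scheme}
 w^k=\Delta\mu^k,\qquad \bet^k+\bsi^k=\bff^k+(\mu^k,0).
\end{equation}
\end{lem}

\begin{proof}
Given $\bu^{k-1}$ with $(u^{k-1})_\Omega=m$, consider
\begin{gather*}
 J(\bw):=\Psi(\bw)+\frac12\|\nabla\cN w\|_H^2+\frac1\tau\Phi(\bu^{k-1}+\tau\bw)-(\bff^k,\bw),\\
 h(s):=\inf\Big\{J(\bw):\ \bw\in\cH,\ \int_\Omega w=s\Big\}.
\end{gather*}
The functional $J$ is convex and l.s.c., and by \eqref{poinc} it is coercive on each
of these hyperplanes. So $h$ is convex, $h>-\infty$, and the infimum is attained
whenever it is finite. Choosing $\bw$ so that $\bu^{k-1}+\tau\bw$ is a constant pair,
we see from \eqref{const} that $h$ is finite near $0$. Hence there are a minimizer
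$\bw^k$ for $s=0$ and a number $\kappa^k\in\partial h(0)$. For all $\bw\in\cH$,
\[
 J(\bw)\ge h\Big(\int_\Omega w\Big)\ge J(\bw^k)+\kappa^k\int_\Omega(w-w^k),
\]
that is, $(\kappa^k,0)\in\partial J(\bw^k)$. Set $\bu^k:=\bu^{k-1}+\tau\bw^k$. All terms
of $J$ except the third are continuous, so (F3) gives
\[
 (\kappa^k,0)\in\partial\Psi(\bw^k)+(\cN w^k,0)+\partial\Phi(\bu^k)-\bff^k .
\]
This is the second equation in \eqref{scheme}. The first holds because $(w^k)_\Omega=0$.
\end{proof}

\section{The first existence result}\label{sec:first}

In this section we prove Theorem~\ref{thm1}.

\subsection{The first estimate}

Multiply the second equation in \eqref{scheme} by $\tau\bw^k$. Since
$\int_\Omega\mu^kw^k=-\|\nabla\mu^k\|_H^2$ and $\bsi^k\in\partial\Phi(\bu^k)$, we get
\begin{equation}\label{energy}
 \tau(\bet^k,\bw^k)+\tau\|\nabla\mu^k\|_H^2+\Phi(\bu^k)-\Phi(\bu^{k-1})\le\tau(\bff^k,\bw^k).
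\end{equation}
By \eqref{coercG} and \eqref{coerc}, $(\bet^k,\bw^k)\ge\omega\|\bw^k\|^2-C$ with
$\omega:=\min\{a_1,b_1\}$. Let $Y_j:=\tau\sum_{k=1}^j\|\bw^k\|^2$ and $Y_0:=0$. Then
$\|\bu^{k-1}-\bu_0\|^2\le TY_{k-1}$, and so $\|\bff^k\|^2\le C(1+\|\bg^k\|^2+Y_{k-1})$.
Also $\tau\sum_k\|\bg^k\|^2\le\|\bg\|^2_{L^2(0,T;\cH)}$. Summing \eqref{energy} and using
Young's inequality, we find
\[
 \Phi(\bu^j)+\frac\omega2\,Y_j\le C+C\tau\sum_{k<j}Y_k,\qquad j=1,\dots,n.
\]
The discrete Gronwall lemma, \eqref{poinc} and \eqref{Psi} now yield
\begin{equation}\label{est1}
 \max_k\|\bu^k\|_\cV^2+\tau\sum_k\big(\|\bw^k\|^2+\|\bet^k\|^2+\|\bff^k\|^2\big)\le C .
\end{equation}

\subsection{The second estimate}

By \eqref{scheme}, $\bsi^k=\brho^k+(\kappa^k,0)$ with $\brho^k:=\bff^k-\bet^k-(\cN w^k,0)$.
Since $\Phi\ge0$ and $(u^k)_\Omega=m$, the subgradient inequality at a constant pair
$\br$ gives
\[
 \Phi(\br)\ge(\bsi^k,\br-\bu^k)=(\brho^k,\br-\bu^k)+\kappa^k|\Omega|(r-m).
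\]
Take $r=m\pm\delta$. By \eqref{const} and the bound on $\bu^k$,
\begin{equation}\label{mult}
 |\kappa^k|+\|\bsi^k\|\le C(1+\|\brho^k\|).
\end{equation}
Together with \eqref{est1} and $\mu^k=\kappa^k-\cN w^k$, this gives
\begin{equation}\label{est2}
 \tau\sum_k\big(\|\mu^k\|_W^2+\|\bsi^k\|^2\big)\le C .
\end{equation}

\subsection{The third estimate}

The remaining estimate involves neither time nor the viscosities.

\begin{lem}\label{lem:stat}
Let $\bsi\in\partial\Phi(\bu)$ and $R:=1+\|\bu\|+\|\bsi\|$. Then $\bu\in\cW$ and
$\|\bu\|_\cW\le CR$. Moreover, $\bxi:=\bsi-A\bu$ satisfies $\xi\in\beta(u)$ a.e.\ in
$\Omega$ and $\xi_\Gamma\in\beta_\Gamma(v)$ a.e.\ on $\Gamma$.
\end{lem}

\begin{proof}
For $\lambda>0$ let $\beta_\lambda:=\lambda^{-1}(I-(I+\lambda\beta)^{-1})$. This function
is Lipschitz and nondecreasing, it vanishes at $0$, and
$\beta_\lambda(s)\in\beta(s-\lambda\beta_\lambda(s))$. Define $\beta_{\Gamma\lambda}$ in
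the same way. We have
\begin{equation}\label{domlam}
 |\beta_\lambda(s)|\le c\,(1+|\beta_{\Gamma\lambda}(s)|)\qquad\forall\,s\in\R .
\end{equation}
This is known \cite[Lemma~4.4]{CC}, \cite[Lemma~A.1]{CF}, and here is a direct proof.
By symmetry let $s\ge0$. Put $p:=\beta_\lambda(s)\ge0$ and $q:=\beta_{\Gamma\lambda}(s)\ge0$.
If $p\le q$ there is nothing to prove. Otherwise
$s-\lambda p<s-\lambda q\in D(\beta_\Gamma)$, and monotonicity and \eqref{dom} give
$p\le\beta^0(s-\lambda q)\le c(1+q)$.

Minimizing the associated convex, coercive functional on $\cV$, we find
$\bu_\lambda\in\cV$ such that, with
$\bxi_\lambda:=(\beta_\lambda(u_\lambda),\beta_{\Gamma\lambda}(v_\lambda))$,
\begin{equation}\label{res}
 a(\bu_\lambda,\bz)+(\bu_\lambda+\bxi_\lambda,\bz)=(\bu+\bsi,\bz)\qquad\forall\,\bz\in\cV .
\end{equation}
The choice $\bz=\bu_\lambda$ gives $\|\bu_\lambda\|_\cV\le CR$.

Next choose $\bz=(\beta_\lambda(u_\lambda),\beta_\lambda(v_\lambda))\in\cV$. Then
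$a(\bu_\lambda,\bz)\ge0$ and $(\bu_\lambda,\bz)\ge0$. By \eqref{domlam},
$\beta_{\Gamma\lambda}\beta_\lambda\ge c^{-1}|\beta_\lambda|^2-|\beta_\lambda|$, and therefore
\[
 c^{-1}\|\bz\|^2\le\big(\|\bu+\bsi\|+|\Gamma|^{1/2}\big)\|\bz\| .
\]
Thus $\|\beta_\lambda(u_\lambda)\|_H\le CR$. Test functions supported in $\Omega$ now show
that $\|\Delta u_\lambda\|_H\le CR$, so $\|\dn u_\lambda\|_{H_\Gamma}\le CR$ by (F4).

By Green's formula, what remains of \eqref{res} is the equation
\[
 -\eps\Delta_\Gamma v_\lambda+\beta_{\Gamma\lambda}(v_\lambda)
 =v+\sigma_\Gamma-v_\lambda-\dn u_\lambda\qquad\text{in }V_\Gamma^*,
\]
whose right-hand side is bounded by $CR$ in $H_\Gamma$. Testing it by
$\beta_{\Gamma\lambda}(v_\lambda)$ gives $\|\beta_{\Gamma\lambda}(v_\lambda)\|_{H_\Gamma}\le CR$,
and hence $\|\Delta_\Gamma v_\lambda\|_{H_\Gamma}\le CR$. By (F4),
$\|\bu_\lambda\|_\cW+\|\bxi_\lambda\|\le CR$.

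Along a sequence $\lambda\searrow0$ we therefore have $\bxi_\lambda\wto\bxi$ in $\cH$, and
$\bu_\lambda\to\tilde\bu$ weakly in $\cW$ and strongly in $\cH$. The limits satisfy
$\|\tilde\bu\|_\cW\le CR$ and $A\tilde\bu+\bxi=\bsi+\bu-\tilde\bu$. Since
$\bu_\lambda-\lambda\bxi_\lambda\to\tilde\bu$ in $\cH$, (F1) gives $\xi\in\beta(\tilde u)$ and
$\xi_\Gamma\in\beta_\Gamma(\tilde v)$ a.e. Adding the subgradient inequalities for the three
terms of $\Phi$, we obtain $A\tilde\bu+\bxi\in\partial\Phi(\tilde\bu)$. As
$\bsi\in\partial\Phi(\bu)$, monotonicity gives
\[
 0\le(A\tilde\bu+\bxi-\bsi,\tilde\bu-\bu)=-\|\tilde\bu-\bu\|^2 .
\]
So $\tilde\bu=\bu$, and the lemma follows.
\end{proof}

Applying the lemma to $\bsi^k\in\partial\Phi(\bu^k)$ and using \eqref{est1} and \eqref{est2},
we get
\begin{equation}\label{est3}
 \tau\sum_k\|\bu^k\|_\cW^2\le C .
\end{equation}

\subsection{The passage to the limit}\label{sec:limit}

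Let $\bu_\tau,\bw_\tau,\mu_\tau,\bet_\tau,\bsi_\tau,\bff_\tau$ be the step functions equal to
$\bu^k,\bw^k,\dots$ on $I_k$. Let $\hat\bu_\tau$ be the piecewise affine interpolant of
$\bu^0,\dots,\bu^n$, so that $\partial_t\hat\bu_\tau=\bw_\tau$. By \eqref{est1},
$\hat\bu_\tau$ is bounded in $H^1(0,T;\cH)\cap L^\infty(0,T;\cV)$. On $I_k$ it differs
in $\cH$ from $\bu^k$ and from $\bu^{k-1}$ by at most $\tau\|\bw^k\|\le C\sqrt\tau$.

The embedding $\cV\subset\cH$ is compact. By the Arzel\`a--Ascoli theorem and
\eqref{est1}, \eqref{est2}, \eqref{est3}, along a subsequence we have
\begin{gather*}
 \hat\bu_\tau,\ \bu_\tau\to\bu\ \text{ in }\cH,\text{ uniformly in time},\qquad
 \mu_\tau\wto\mu\ \text{ in }L^2(0,T;W_{\bf n}),\\
 \bw_\tau\wto\partial_t\bu,\quad\bet_\tau\wto\bet,\quad\bsi_\tau\wto\bsi
 \qquad\text{in }L^2(0,T;\cH),
\end{gather*}
where $\bu$ satisfies \eqref{reg1}. Since $\Pi$ is Lipschitz continuous,
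$\bff_\tau\to\bff:=\bg-\Pi(\bu)$ strongly in $L^2(0,T;\cH)$. Therefore \eqref{scheme}
and (F1) give
\begin{equation}\label{limit}
 \partial_tu=\Delta\mu,\qquad\bet+\bsi=\bff+(\mu,0),\qquad\bsi\in\partial\Phi(\bu)
 \qquad\text{a.e.\ in }(0,T).
\end{equation}
Put $\bxi:=\bsi-A\bu\in L^2(0,T;\cH)$. Then \eqref{limit} contains \eqref{eqQ} and
\eqref{eqS}. Lemma~\ref{lem:stat}, applied at almost every time, gives the inclusions
for $\xi$ and $\xi_\Gamma$ in \eqref{incl}.

To identify $\bet$, sum \eqref{energy} over $k$. Since $\bu^n\to\bu(T)$ in $\cH$, lower
semicontinuity yields
\begin{align*}
 \limsup_{\tau\searrow0}\int_0^T(\bet_\tau,\bw_\tau)
 &\le\int_0^T(\bff,\partial_t\bu)-\int_Q|\nabla\mu|^2-\Phi(\bu(T))+\Phi(\bu_0)\\
 &=\int_0^T\big(\bff+(\mu,0)-\bsi,\ \partial_t\bu\big)=\int_0^T(\bet,\partial_t\bu),
\end{align*}
where the equalities follow from (F2) and \eqref{limit}. By (F1),
$\bet\in\partial\Psi(\partial_t\bu)$ a.e.\ in $(0,T)$. This completes \eqref{incl} and the
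proof of Theorem~\ref{thm1}.\qed

\section{The second existence result}\label{sec:second}

We prove Theorem~\ref{thm2}. Its hypotheses imply $\Phi(\bu_0)<\infty$. They also imply
$\bg(0)\in\cH$, because $\bg$ is bounded in $\cH$ and continuous in $V^*\times V_\Gamma^*$.
Above, \eqref{coerc} was used only to prove \eqref{est1}. We keep the scheme and replace
that estimate by a discrete version of the time-differentiated estimate of \cite{Sc}.

\subsection{The estimate}

Let $\Psi^*\ge0$ be the convex conjugate of $\Psi$. By \eqref{Psi},
$\|\bet\|^2\le C(1+\Psi^*(\bet))$ on $\cH$. We first extend the second equation in
\eqref{scheme} to $k=0$. Put
\[
 \bg^0:=\bg(0),\quad\bff^0:=\bg^0-\Pi(\bu_0),\quad\bw^0:=0,\quad
 \bsi^0:=A\bu_0+\boldsymbol y,\quad\bet^0:=\bff^0+(\mu^0,0)-\bsi^0 .
\]
Here $\mu^0:=0$ if \eqref{coerc} holds. Otherwise
$\mu^0:=-\Delta u_0+y+\pi(u_0)-g(0)\in V$, which makes the bulk component $\eta^0$ vanish.

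By \eqref{coercG}, $\widehat\alpha_\Gamma(s)\ge\frac s2\alpha_\Gamma^0(\frac s2)\ge\frac{b_1}4s^2-b_2$,
so the conjugate of $\widehat\alpha_\Gamma$ grows at most quadratically. The same is true of
the conjugate of $\widehat\alpha$ under \eqref{coerc}, and that conjugate always vanishes
at $0$. Thus, in both cases,
\[
 e_k:=\Psi^*(\bet^k)+\tfrac12\|\nabla\mu^k\|_H^2
\]
is finite for $k=0$, and $e_0$ does not depend on $\tau$.

Subtract the equations at steps $k$ and $k-1$, and multiply by $\bw^k$. Since
$\bw^k\in\partial\Psi^*(\bet^k)$ and $w^k=\Delta\mu^k$, the terms in $\bet$ and $\mu$ contribute
at least $e_k-e_{k-1}$. By Lemma~\ref{lem:stat} and the monotonicity of $\beta$ and
$\beta_\Gamma$, we have $(\bsi^k-\bsi^{k-1},\bw^k)\ge\tau a(\bw^k,\bw^k)$. Using \eqref{poinc}
and Young's inequality to bound $(\bff^k-\bff^{k-1},\bw^k)$, we get
\begin{equation}\label{diff}
 e_k-e_{k-1}+\frac\tau2a(\bw^k,\bw^k)
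 \le\frac C\tau\|\bg^k-\bg^{k-1}\|_{\cV^*}^2+C_1\tau\|\bw^{k-1}\|^2 .
\end{equation}
The sum over $k$ of the first term on the right is at most
$C\|\partial_t\bg\|^2_{L^2(0,T;\cV^*)}$. For the second term we use the trace inequality
$\|\bw^k\|^2\le C\|w^k\|_H\|w^k\|_V$ and the identity
$\|w^k\|_H^2=-\int_\Omega\nabla w^k\cdot\nabla\mu^k$, valid for $k\ge1$. They give
\[
 C_1\|\bw^k\|^2\le C\|\nabla\mu^k\|_H^{1/2}a(\bw^k,\bw^k)^{3/4}\le\tfrac14a(\bw^k,\bw^k)+Ce_k .
\]
Summing \eqref{diff} and applying the discrete Gronwall lemma, we obtain
\[
 \max_k\big(\|\bet^k\|^2+\|\nabla\mu^k\|_H^2\big)+\tau\sum_k\|\bw^k\|_\cV^2\le C .
\]

\subsection{The passage to the limit}

The last bound implies \eqref{est1}. It also implies $\max_k\|\brho^k\|\le C$, because
$\bg$ is bounded in $\cH$ and $\|\cN w^k\|_H\le C\|\nabla\mu^k\|_H$. Now \eqref{mult},
Lemma~\ref{lem:stat} and \eqref{coercG} give
\[
 \max_k\big(\|\mu^k\|_V+\|\bsi^k\|+\|\bu^k\|_\cW+\|w_\Gamma^k\|_{H_\Gamma}\big)\le C .
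\]
Under \eqref{coerc} we likewise get $\max_k\|w^k\|_H\le C$. Section~\ref{sec:limit} applies
without change and produces a solution that inherits these bounds. The remaining
assertions on $\partial_tu$ and $\mu$ follow from $\partial_tu=\Delta\mu$ and elliptic
regularity for the Neumann problem.\qed

\section{The uniqueness result}\label{sec:uniq}

We prove Theorem~\ref{thm3}. Let $\bu:=\bu_1-\bu_2$ and $\mu:=\mu_1-\mu_2$ be the differences
of two solutions, and put
\[
 p:=(\beta+\pi)(u_1)-(\beta+\pi)(u_2),\qquad
 p_\Gamma:=(\beta_\Gamma+\pi_\Gamma)(v_1)-(\beta_\Gamma+\pi_\Gamma)(v_2).
\]
Since $N\le3$, \eqref{reg3} shows that $u_i$ and $v_i$ are bounded and that
$\nabla u_i\in L^\infty(0,T;L^4(\Omega))$. As $u_\Omega=0$, it follows from \eqref{poinc} that
\[
 \|\nabla p\|_H+\|p_\Gamma\|_{H_\Gamma}
 \le C\big(\|\nabla u\|_H+\|u\|_{L^4(\Omega)}\|\nabla u_2\|_{L^4(\Omega)}+\|v\|_{H_\Gamma}\big)
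 \le C\,a(\bu,\bu)^{1/2}.
\]
Test the difference of the equations by $\partial_t\bu$ and use $\partial_tu=\Delta\mu$.
If $b>0$ is the monotonicity constant of $\alpha_\Gamma$, then
\[
 \frac12\frac d{dt}a(\bu,\bu)+\|\nabla\mu\|_H^2+b\|\partial_tv\|_{H_\Gamma}^2
 \le\int_\Omega\nabla p\cdot\nabla\mu-\int_\Gamma p_\Gamma\,\partial_tv .
\]
Young's inequality and Gronwall's lemma give $\bu=0$ and $\nabla\mu=0$. The other
assertions follow from \eqref{incl}--\eqref{eqS}.\qed

\end{document}
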